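# The Number of Edges of a $K_3$-Irregular Graph: A Solution of the Erdős–Trotter Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $K_3$-irregular, or triangle-distinct, if no two of its vertices lie in the same number of triangles. Erdős and Trotter asked for bounds on the number of edges of such a graph. We find the first two asymptotic terms of both extremes. For order $n$, the minimum is $\frac{\sqrt2}{3}n^{3/2}+(\frac12+o(1))\,n\log_2\log_2 n$ and the maximum is $\binom n2-n\log_2\log_2 n+O(n)$. This also answers a question of Berikkyzy et al. (2024). The constructions build on the nested neighborhoods with which Dovzhenok and Filuta proved the Strong Conjecture about $F$-irregular graphs.

# 1. Introduction

## 1.1. The Erdős–Trotter Problem

The $F$-degree of a vertex, introduced by Chartrand, Holbert, Oellermann, and Swart [1], counts the copies of a graph $F$ through that vertex. A graph is $F$-irregular if its $F$-degrees are pairwise distinct. Such graphs are now known to exist for every connected $F$ of order at least three [2, 3]. For $F=K_3$ they exist in every order $n\ge7$ [4], and we write $m(n)$ and $M(n)$ for their least and greatest number of edges. The following problem is attributed in [4] to Erdős and Trotter.

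**Problem 1.** *Estimate $m(n)$ and $M(n)$.*

Berikkyzy et al. [4] proved that
$$m(n)\ge\Big(\tfrac{\sqrt2}{3}-o(1)\Big)n^{3/2},\qquad M(n)\le\binom n2-\omega(n),$$
and ended their paper with a further question.

**Problem 2** (Berikkyzy et al., 2024). *Are these bounds tight? If they are not, how can they be sharpened?*

We settle both problems by the following two results. All logarithms are to base 2, and
$$D=\log\log n .$$

> **Dense Theorem.** $M(n)=\binom n2-nD+O(n)$.
>
> **Sparse Theorem.** $\frac{\sqrt2}{3}n^{3/2}+\frac12nD-O(n\log D)\le m(n)\le\frac{\sqrt2}{3}n^{3/2}+\frac12nD+O(n)$.

## 1.2. Earlier Results and the Origin of the Methods

The graphs constructed in [4] have about $n^2/4$ edges. Much of the later work concerns regular $K_3$-irregular graphs, which exist exactly for regularities $r\ge9$ [5, 6]. For large $r$, Zhang [7] constructed $r$-regular examples of order less than $r+73r^{\beta}$, where $\beta=\log29/\log58=0.829\ldots$. These graphs miss $O(n^{1+\beta})$ edges, and their complements are $K_3$-irregular with $O(n^{1+\beta})$ edges. We know of no earlier construction that comes closer to either extreme.

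The following ideas are borrowed.

- Dovzhenok and Filuta [2] order $F$-degrees by arranging neighborhoods in a staircase. We use their graph $U_{2l}$ together with a second staircase to repair any small set of vertices (Lemma 1.2). Another staircase separates twins in the dense construction (Lemma 2.5).
- Lemma 1.3 refines an induction on common neighbors from [4]. Although this is not stated there, the estimates of [4] already force $(\frac12-o(1))nD$ missing edges.
- Lemma 2.4 compares two vertices at the highest digit in which they differ. This standard device is also used in [7].
- Lemma 1.5 is the usual rounding of a matrix, as in Baranyai [8].

## 1.3. Conventions and Notation

Graphs are finite and simple. We write $d(v)$ for the degree, $t(v)$ for the $K_3$-degree, and $\Gamma(v)$, $\Gamma[v]$ for the open and closed neighborhoods of $v$. The number of edges spanned by $X$ is $e(X)$. The order $n$ is always sufficiently large, and all implied constants are absolute.

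A *family* $\mathcal A$ of subsets of a set of points may have repeated members. Its *total size* and the *weight* of a point $v$ are
$$\|\mathcal A\|=\sum_{A\in\mathcal A}|A|,\qquad w_{\mathcal A}(v)=\sum_{A\in\mathcal A,\ v\in A}|A| .$$

# 2. Solution of the Problem

## 2.0. Plan of the Proof

At both extremes the graph consists mostly of near-cliques. Inside a near-clique, differences of $K_3$-degrees are governed by weights in a family of sets. The solution has three stages:

1. we study the staircase and the weights (Chapter 1);
2. we treat one near-clique of order $n$ (Chapter 2);
3. we treat many near-cliques of order $O(\sqrt n)$ (Chapter 3).

Each theorem is deduced from lemmas, whose proofs are collected in the Appendix.

## 2.1. Chapter 1. Staircases and Weights

### 2.1.1. The graph $U_{2l}$

Let $l\ge8$. The graph $U_{2l}$ of [2], in the case of triangles, has vertices $1,\dots,2l$. Vertices $i,j\le2l-1$ are adjacent when $0<|i-j|<l$. The vertex $2l$ is adjacent to $1,\dots,l$ and to $2l-1$.

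**Lemma 1.1.** *The $K_3$-degrees of $U_{2l}$ are distinct and exceed $\binom{l-1}2$. The $l$ vertices of largest $K_3$-degree form a clique.*

**Lemma 1.2.** *Let all $K_3$-degrees of a graph $G_0$ be at most $\tau$, where $\tau\ge1$. Suppose that the vertices outside a set $B$ have distinct positive $K_3$-degrees, and put $p=\lceil\sqrt{2\tau}\rceil+|B|$. Then for every integer $\nu\ge4p+16$ one can make $G_0$ $K_3$-irregular by adding exactly $\nu$ vertices and at most $\nu^2$ edges.*

### 2.1.2. Three lemmas on families of sets

The first lemma shows that points lying in few sets cannot have well-spread weights.

**Lemma 1.3.** *Let $\lambda,E\ge1$, and let $\mathcal A$ be a family of subsets of an $N$-set. Suppose that, for every integer $x\ge1$, the members of size at least $2^{-x}N$ have total size at most $\lambda xN$. Let $b\ge0$ and $j\ge1$ be integers with $2^bj\le\log(N/E)$.*

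*Let $S$ be a set of points, each lying in at most $b$ members. If there is an injective function $f:S\to\mathbb Z$ with $|f(v)-w_{\mathcal A}(v)|\le E$ on $S$, then*
$$|S|\le32\lambda Nj\,2^{-j}.$$

The second lemma shows that about $\log\log N$ sets per point suffice to prescribe all the weights.

**Lemma 1.4.** *Let $|V|=N\ge4$ and $r:V\to\{0,1,\dots,4N\}$. There is a family $\mathcal A$ of nonempty subsets of $V$ such that:*

1. *$w_{\mathcal A}(v)=r(v)$ for all $v\in V$;*
2. *$\|\mathcal A\|\le N\log\log N+O(N)$;*
3. *the members of size at most $N^{0.99}$ have total size $O(N)$.*

*In particular, $\mathcal A$ has $O(N)$ members.*

**Lemma 1.5.** *Let an $N$-set be divided into cells of size at most $c$. Let $a_1,\dots,a_k$ be positive integers with sum $N$, each at most $\alpha N$. Then the set has a partition into parts of sizes $a_1,\dots,a_k$ in which every part meets every cell in at most $\lceil\alpha c\rceil$ points.*

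## 2.2. Chapter 2. The Dense Theorem

### 2.2.1. Passing to the complement

For a graph $H$ of order $n$, put
$$\varphi(v)=\binom{n-1-d(v)}2+\sum_{u\in\Gamma(v)}d(u)-t(v),$$
with all quantities taken in $H$. The triangles of $\overline H$ through $v$ correspond to the non-edges of $H$ outside $\Gamma[v]$. Exactly $\sum_{u\in\Gamma(v)}d(u)-t(v)$ edges of $H$ meet $\Gamma[v]$. Hence the $K_3$-degree of $v$ in $\overline H$ is $\varphi(v)-e(H)$, which is a form of an identity of Nair and Vijayakumar [9]. Thus $\overline H$ is $K_3$-irregular if and only if $\varphi$ is injective.

**Lemma 2.1.** *If $\varphi$ is injective, then $e(H)\ge nD-O(n)$.*

### 2.2.2. The graph $H_n$

Put $g_1=1$. Given $g_i$, let $L_i=\log(n/g_i)$. As long as $L_i\ge100$, define
$$k_i=\lfloor 2^{L_i/2}/L_i\rfloor,\qquad g_{i+1}=(k_i+1)g_i .$$
Let $J$ be the last index with $L_J\ge100$.

**Lemma 2.2.** *The following relations hold:*

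1. *$J=D+O(1)$ and $2^{-100}n<g_{J+1}\le2^{-50}n$;*
2. *$k_i\ge10k_{i+1}$ for $i<J$, and $k_J\ge2^{43}$;*
3. *$\prod_{i\le J}(1+2/L_i^2)(1+1/k_i)\le2$.*

Let $K=2^{103}$. The graph $H_n$ has $n$ vertices of the following kinds:

- $k_i$ *hubs of level* $i$, for each $1\le i\le J$;
- *hubs* $z_{r,s}$, where $0\le r\le102$ and $1\le s\le2^r$;
- *steps* $y_1,\dots,y_{K/2}$;
- the remaining $N=n-O(\sqrt n)$ vertices, called *points*, which form a set $V$.

**Lemma 2.3.** *There are sets $Z_0,\dots,Z_{102}\subseteq V$ with $|Z_r|=\lfloor N/2\rfloor-r\lfloor\sqrt n\rfloor$, and partitions $\mathcal P_1,\dots,\mathcal P_J$ of $V$, such that:*

1. *$\mathcal P_i$ has $k_i$ parts, whose sizes lie in the range $(1\pm2/L_i^2)N/k_i$;*
2. *the sizes of any two parts of $\mathcal P_i$ differ by at least $g_i$ and at most $k_ig_i$;*
3. *any two points are separated by some $Z_r$ or by some $\mathcal P_i$.*

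Match the hubs of level $i$ with the parts of $\mathcal P_i$, and join each hub to all points of its part. Join $z_{r,s}$ to $Z_r\cup\{y_1,\dots,y_s\}$. This completes $H_n$. The graph is bipartite, so the term $t(v)$ in $\varphi(v)$ vanishes.

**Lemma 2.4.** *In $H_n$, the function $\varphi$ is injective on the points.*

**Lemma 2.5.** *In $H_n$, the function $\varphi$ is injective on the hubs and on the steps. Moreover, $\varphi(h)<\varphi(v)<\varphi(y)$ for every hub $h$, point $v$ and step $y$.*

### 2.2.3. The Dense Theorem

**Dense Theorem.** *$M(n)=\binom n2-nD+O(n)$.*

**Proof of the Dense Theorem.** Lemma 2.1 gives the upper bound. By Lemmas 2.4 and 2.5, the complement of $H_n$ is $K_3$-irregular. By Lemma 2.2, it misses $e(H_n)\le NJ+Kn\le nD+O(n)$ edges. □

## 2.3. Chapter 3. The Sparse Theorem

### 2.3.1. Clusters

Let $G$ be a $K_3$-irregular graph of order $n$. Let $\delta(v)=\binom{d(v)}2-t(v)$ be the number of non-adjacent pairs in $\Gamma(v)$. If $d(v)>0$, then
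$$d(v)-\sqrt{2t(v)}=\frac{d(v)+2\delta(v)}{d(v)+\sqrt{2t(v)}}\ge\frac{\delta(v)}{d(v)} .$$
The numbers $t(v)$ are distinct, and $\sum_{i<n}\sqrt{2i}=\frac{2\sqrt2}3n^{3/2}+O(\sqrt n)$. Therefore
$$2e(G)\ge\frac{2\sqrt2}3n^{3/2}-O(\sqrt n)+\sum_{v:\ d(v)>0}\frac{\delta(v)}{d(v)}.\tag{1}$$

**Lemma 3.1.** *Suppose that $e(G)\le\frac{\sqrt2}3n^{3/2}+nD$. Then all but $O(n^{0.99})$ vertices can be divided into sets, called clusters, such that every cluster $Q$ and every $x\in Q$ satisfy*
$$|Q|\ge\tfrac12n^{0.48},\qquad|Q\setminus\Gamma[x]|\le2n^{0.1},\qquad|\Gamma[x]\setminus Q|\le2n^{0.47}.$$

**Lemma 3.2.** *Every cluster $Q$ satisfies $\sum_{x\in Q}\delta(x)/d(x)\ge|Q|\,(D-O(\log D))$.*

### 2.3.2. The graph $S_n$

Let $q=\lceil n^{0.26}\rceil$. Let $W$ be the disjoint union of a clique $K_q$ and a matching with $q$ edges. We start with $W$ and a *pool* of $\lceil C_0\sqrt n\rceil$ isolated vertices, and put $T_0=\lfloor n-C\sqrt n\rfloor$. The constant $C_0$ is chosen first, and $C$ is chosen afterwards.

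Some of the vertices added below receive a *target*, which is their intended $K_3$-degree. A positive integer is *free* if it is not yet a target. Set $T=T_0$, and repeat the following round as long as $T\ge\sqrt n$.

**Step 1.** Let $N$ be the largest integer with $\binom N2+2N\le T$. Add a new clique $V\cup\{z\}$, consisting of $N$ *points* and an *apex* $z$. Give the points the $N$ largest free integers not exceeding $T$ as their targets $\theta(v)$.

**Step 2.** Apply Lemma 1.4 to $r(v)=\theta(v)-\binom N2$. For each member $A$ of the resulting family $\mathcal A$, join a *hub* to $A\cup\{z\}$. The hub is chosen as follows.

- If $N\ge n^{0.49}$ and $N^{0.99}<|A|\le N/2$, the hub is a new vertex, called *private*. Its target is the least free even integer that is at least $\binom{|A|+1}2$. Write this target as $\binom{|A|+1}2+\binom s2+x$ with $0\le x<s$. Join the hub to $s$ vertices of $K_q$ and to both ends of $x$ edges of the matching.
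- Otherwise the hub is a pool vertex that has not been used in this round and currently lies in at most $n$ triangles.

**Step 3.** Replace $T$ by $\min_{v\in V}\theta(v)-1$.

Call the final graph $S_n$. Let $B$ consist of the pool, the apexes and the vertices of $W$.

**Lemma 3.3.** *For a suitable $C_0$, the construction can be carried out and has the following properties:*

1. *the vertices outside $B$ have distinct $K_3$-degrees in $[1,T_0]$, and there are at least $T_0-\sqrt n$ of them;*
2. *all $K_3$-degrees are at most $2n$;*
3. *$|B|\le C_1\sqrt n$, where $C_1$ does not depend on $C$.*

**Lemma 3.4.** $2e(S_n)\le\frac{2\sqrt2}3n^{3/2}+nD+O(n)$.

### 2.3.3. The Sparse Theorem

**Sparse Theorem.** *We have*
$$\tfrac{\sqrt2}{3}n^{3/2}+\tfrac12nD-O(n\log D)\le m(n)\le\tfrac{\sqrt2}{3}n^{3/2}+\tfrac12nD+O(n).$$

**Proof of the Sparse Theorem.** For the lower bound we may assume the hypothesis of Lemma 3.1. Summing Lemma 3.2 over the clusters shows that the last sum in (1) is at least $nD-O(n\log D)$, as required.

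For the upper bound, take $C=5C_1+20$ and $\nu=n-|V(S_n)|$. By Lemma 3.3,
$$(4C_1+20)\sqrt n\le\nu\le(C+2)\sqrt n .$$
Lemma 1.2 applies with $\tau=2n$, since then $p\le(C_1+3)\sqrt n$. It gives a $K_3$-irregular graph of order exactly $n$ with $e(S_n)+O(n)$ edges. Lemma 3.4 completes the proof. □

## 2.4. Conclusion

The lower bound of [4] on $m(n)$ is asymptotically tight, and the term $\omega(n)$ in its bound on $M(n)$ can be replaced by $n\log\log n+O(n)$, which is best possible. The two second-order terms satisfy
$$\binom n2-M(n)\ \sim\ 2\Big(m(n)-\frac{\sqrt2}3n^{3/2}\Big)\ \sim\ n\log\log n .$$
The third term is not determined here for either function, and we have not tried to make the constants small.

## 2.5. References

[1] G. Chartrand, K. S. Holbert, O. R. Oellermann, H. C. Swart. $F$-degrees in graphs. *Ars Combin.* 24 (1987), 133–148.

[2] T. Dovzhenok, A. Filuta. A complete proof of the Strong Conjecture about $F$-irregular graphs. arXiv:2609.19245, 2026.

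[3] J. A. Schreib. A construction of $F$-irregular graphs. arXiv:2609.07745, 2026.

[4] Z. Berikkyzy, B. Bjorkman, H. S. Blake, S. Jahanbekam, L. Keough, K. Moss, D. Rorabaugh, S. Shan. Triangle-degree and triangle-distinct graphs. *Discrete Math.* 347 (2024), 113695.

[5] Z. Zhang. Regular $K_3$-irregular graphs of every regularity at least nine. arXiv:2610.08478, 2026.

[6] A. Hak, S. Kozerenko, A. Serdiuk. There is no 8-regular $K_3$-irregular graph. arXiv:2609.37978, 2026.

[7] Z. Zhang. The cofinite regularity spectrum of $F$-irregular graphs. arXiv:2611.10557, 2026.

[8] Zs. Baranyai. On the factorization of the complete uniform hypergraph. In: *Infinite and Finite Sets*, vol. I, North-Holland, 1975, 91–108.

[9] B. R. Nair, A. Vijayakumar. About triangles in a graph and its complement. *Discrete Math.* 131 (1994), 205–210.

## 2.6. Appendix

**Proof of Lemma 1.1.** Put $c=\binom{l-1}2$. The $K_3$-degrees are computed in [2, Lemma 1.4]:
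$$t(i)=c+i(l-2)+1\quad(1\le i<l),\qquad t(i)=c+(2l-1-i)(l-2)\quad(l<i\le2l-2),$$
$$t(l)=c+l(l-2)+2,\qquad t(2l-1)=c+1,\qquad t(2l)=c+l .$$
These values are distinct and exceed $c$. They increase on $1,\dots,l$ and decrease on $l,\dots,2l-1$, while $t(2l)$ is the fourth smallest. So the $l$ largest values belong to $l$ consecutive labels below $2l$, and these vertices form a clique. □

**Proof of Lemma 1.2.** Add a disjoint copy of $U_{2l}$ with $l=\lfloor\nu/2\rfloor\ge2p+8$. Let $u_1,\dots,u_{2l}$ be its vertices in decreasing order of $K_3$-degree. By Lemma 1.1, the vertices $u_1,\dots,u_p$ form a clique.

Put $s_i=\lceil\sqrt{2\tau}\rceil+i$ for $1\le i\le|B|$. We list $B$ as $b_1,b_2,\dots$ and join $b_i$ to $u_1,\dots,u_{s_i}$. Suppose that $b_1,\dots,b_{i-1}$ have been chosen. For each remaining $b\in B$, put
$$F_i(b)=t_{G_0}(b)+\binom{s_i}2+\sum_{b'\in B\cap\Gamma(b)}\sigma_i(b'),$$
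where $\sigma_i(b_j)=s_j$ for $j<i$, and $\sigma_i(b')=s_i$ for all other $b'$. Choose $b_i$ to minimize $F_i$.

In the final graph, $b_i$ and $b_j$ have $\min(s_i,s_j)$ common neighbors in $U_{2l}$. Hence $t(b_i)=F_i(b_i)$, and
$$t(b_i)\le F_i(b_{i+1})<F_{i+1}(b_{i+1})=t(b_{i+1}).$$
Moreover,
$$\tau<\binom{s_1}2\le t(b_i)\le\tau+\binom p2+p|B|\le2p^2<\binom{l-1}2 .$$

The vertices of $G_0$ outside $B$ gain no triangles. The number of triangles gained by $u_i$ is
$$\sum_{j:\ s_j\ge i}(s_j-1)+e(\{b_j:s_j\ge i\}),$$
which does not increase with $i$. So the $K_3$-degrees in $U_{2l}$ remain strictly ordered, and they exceed all the others.

All $K_3$-degrees are now distinct and positive. If $\nu$ is odd, add one isolated vertex. The number of new edges is at most $\binom{2l}2+p|B|\le\nu^2$. □

**Proof of Lemma 1.3.** We use induction on $b$. Since $E\le2^{-j}N$, we may assume that $|S|>10E$. This excludes $b=0$, because in that case $|f|\le E$ and $|S|\le2E+1$.

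Let $b\ge1$ and $A\in\mathcal A$. Apply the induction hypothesis to $S\cap A$, the family with $A$ removed, the function $f-|A|$, and the parameters $b-1$ and $2j$. It gives $|S\cap A|\le64\lambda jN2^{-2j}$. Therefore
$$|S\cap A|\le64\lambda j\min(|A|,2^{-2j}N)\le64\lambda j\sum_{x>2j:\ |A|\ge2^{-x}N}2^{-x}N .$$
Multiplying by $|A|$ and summing over $\mathcal A$, we obtain
$$\sum_{v\in S}w_{\mathcal A}(v)=\sum_A|A|\,|S\cap A|\le64\lambda^2jN^2\sum_{x>2j}x2^{-x}\le256\lambda^2j^2N^22^{-2j}.$$
On the other hand, the values of $f$ are distinct integers, each at least $-E$. Thus
$$\sum_{v\in S}w_{\mathcal A}(v)\ge\binom{|S|}2-2E|S|\ge\frac{|S|^2}4 .$$
The two estimates give $|S|\le32\lambda Nj2^{-j}$. □

**Proof of Lemma 1.4.** Each point has a *residual*, initially $r(v)$. To *use* a set $A$ is to put it into $\mathcal A$ and subtract $|A|$ from the residuals of its points. We reduce all residuals to zero without making any of them negative.

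**1) Halving.** Suppose that the residuals on a set $X$ are less than $2^a$, where $a\ge1$. Let $Y$ be the current set of points of $X$ with residual at least $2^{a-1}$. While $Y\ne\varnothing$, use a subset of $Y$ of size $\min(|Y|,2^{a-1})$.

The used sets of size $2^{a-1}$ are disjoint, since their points leave $Y$. The other used sets are nested, so they share a point and have total size less than $2^a$. Hence the residuals on $X$ fall below $2^{a-1}$ at a cost of at most $|X|+2^a$ in total size.

**2) Stages.** Put
$$\mu=\lceil\log(4N+1)\rceil,\qquad a_j=\max(0,\ \mu-2^j-2j-2)\quad(j\ge0).$$
Three halvings on $V$ bring all residuals below $2^{a_0}$ at cost $O(N)$. For each $j$ with $a_j>0$, stage $j$ reduces the bound from $2^{a_j}$ to $2^{a_{j+1}}$ as follows.

For each $1\le i<2^{a_j-a_{j+1}}$, consider the points whose residual at the start of the stage lies in $[i2^{a_{j+1}},(i+1)2^{a_{j+1}})$. Among them, use as many disjoint sets of size $i2^{a_{j+1}}$ as possible. Call these *main sets*. The main sets of one stage have total size at most $N$.

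The points whose residual is still at least $2^{a_{j+1}}$ form a set $X$ with
$$|X|\le2^{2a_j-a_{j+1}}\le2^{\mu-2j}.$$
We finish the stage by $a_j-a_{j+1}\le2^j+2$ halvings on $X$. They cost at most $(2^j+2)2^{\mu-2j}+2^{a_j+1}$, and the sum of this over all $j$ is $O(N)$.

**3) Counting.** After the last stage all residuals are zero. Stage $j$ occurs only if $2^j<\mu$, so there are at most $\log\log N+O(1)$ stages. This proves statements 1 and 2.

The main sets of stage $j$ have size greater than $N^{0.99}$ unless $2^{j+1}+2j+4\ge0.01\log N$. Together with $2^j<\mu$, this leaves $O(1)$ values of $j$, which proves statement 3. Finally, there are $O(N)$ small members and at most $\|\mathcal A\|/N^{0.99}$ others. □

**Proof of Lemma 1.5.** Consider the matrix with entry $|X|a_i/N$ for the cell $X$ and the index $i$. Its row sums $|X|$ and column sums $a_i$ are integers. By the integrality theorem for network flows, each entry can be rounded up or down so that all these sums are preserved. Distribute the points of each cell according to the rounded matrix. □

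**Proof of Lemma 2.1.** We may assume that $e(H)\le nD$. Call a vertex *heavy* if its degree is at least $\sqrt n$, and *light* otherwise. There are at most $2D\sqrt n$ heavy vertices.

**1) The largest degrees.** Let $\sigma(x)$ be the sum of the degrees of those heavy vertices whose degree is at least $2^{-x}n$. Let $y\ge0$ be the largest integer with $\sigma(y)\ge2yn$. Then $y\le D$. Call the vertices counted in $\sigma(y)$ *top* vertices. Since $\sigma(y)\le\sigma(y+1)<(2y+2)n$, their number is at most
$$(2y+2)2^y\le2^{2y+1}\le2\log^2n .$$

Let $\mathcal A$ be the family of neighborhoods of the heavy vertices that are not top. By the choice of $y$, it satisfies the hypothesis of Lemma 1.3 with $N=n$ and $\lambda=2$.

For a light vertex $v$, let $b(v)$ be the number of members of $\mathcal A$ containing it, and let $\ell(v)$ be its number of light neighbors. At least $2yn-n$ edges join top vertices to light ones. Hence
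$$e(H)\ge2yn-n+\sum_{v\ \mathrm{light}}\Big(b(v)+\frac{\ell(v)}2\Big).\tag{2}$$

**2) The small terms of (2).** Put $D_0=\lfloor D\rfloor-2$. Call a light vertex *poor* if its term in (2) is less than $D_0-2y-2$. For a poor vertex $v$, put $i=D_0-b(v)$. Then $i>2y+2$ and $\ell(v)<2i$, and the term of $v$ falls short of $D_0-2y-2$ by at most $i$.

Fix $i$. Divide the poor vertices with this value of $i$ into classes according to $\ell(v)$ and the set of top neighbors. There are at most $2i\cdot2^{2^{i-1}}$ classes.

Within a class, $d(v)$ is constant and is $O(\log^2n)$. The degrees of the light neighbors of $v$ add up to at most $2D\sqrt n$. So, after an integer depending only on the class is subtracted, $\varphi$ differs from $w_{\mathcal A}$ by at most $E=n^{3/4}$.

Since $\log(n/E)\ge2^{D_0}$, Lemma 1.3 applies with $b=D_0-i$ and $j=2^i$. Each class therefore has at most $64n\,2^i2^{-2^i}$ vertices. The total shortfall of all poor vertices is at most
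$$128n\sum_{i\ge1}i^2\,2^i\,2^{-2^{i-1}}=O(n).$$
The sum in (2) is thus at least $n(D_0-2y-2)-O(n)$, and the lemma follows. □

**Proof of Lemma 2.2.** For $i\le J$ we have $2^{L_i/2}/L_i<k_i+1\le2^{L_i/2}$. Hence
$$L_i/2\le L_{i+1}\le L_i/2+\log L_i\le0.6L_i .$$
In particular, $50\le L_{J+1}<100$, which gives the bounds on $g_{J+1}$. Also $L_i\ge100(5/3)^{J-i}$ and
$$0\le\log L_{i+1}-\log L_i+1\le\frac{3\log L_i}{L_i}.$$
The right-hand sides have bounded sum and $\log L_1=D$, so $J=D+O(1)$.

Next, $k_i/k_{i+1}\ge2^{0.2L_i}/(2L_i)>10$ and $k_J\ge\lfloor2^{50}/100\rfloor\ge2^{43}$. Finally, $\sum_i(2/L_i^2+1/k_i)<10^{-3}$, which gives statement 3. □

**Proof of Lemma 2.3.** We first choose the sizes for $\mathcal P_i$. Take the numbers $c+g_i,\ c+2g_i,\dots,c+k_ig_i$, where $c$ is the largest integer for which their sum is at most $N$. Add 1 to as many of the largest as is needed to make the sum $N$. These sizes satisfy statement 2. They also satisfy statement 1, because
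$$k_ig_i\le\frac n{k_iL_i^2}\le\frac2{L_i^2}\cdot\frac N{k_i}.$$

Now apply Lemma 1.5 repeatedly, always taking as cells the parts of the common refinement of the partitions already built. Begin with the 103 partitions $\{Z_r,V\setminus Z_r\}$, for which $\alpha=\frac12+o(1)$. The resulting cells have size at most $2N/K$.

Next build $\mathcal P_J,\dots,\mathcal P_2$ in this order, with $\alpha_i=(1+2/L_i^2)/k_i\le\frac12$. The cells then have size at most $(2N/K)\alpha_2\cdots\alpha_J+2$.

Finally build $\mathcal P_1$. By Lemma 2.2, $\alpha_1\cdots\alpha_J\le2/g_{J+1}\le2^{101}/n$. So the final cells have size at most $\lceil\frac12+2\alpha_1\rceil=1$, which is statement 3. □

**Proof of Lemma 2.4.** For a point $v$, put $\kappa(v)=\sum_{r:\ v\in Z_r}2^r$. This number determines which sets $Z_r$ contain $v$. The point $v$ is adjacent to $\kappa(v)$ hubs $z_{r,s}$, each of degree $n/2+o(n)$, and $d(v)=J+\kappa(v)$. Hence
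$$\varphi(v)=F(\kappa(v))+\sum_{i=1}^J|\mathcal P_i(v)|,\qquad F(\kappa)=\binom{n-1-J}2-\frac{\kappa n}2+o(n),$$
where $F$ depends only on $\kappa$, and $\mathcal P_i(v)$ is the part containing $v$.

Let $v\ne v'$ be points. The levels below $i$ contribute at most $\sum_{l<i}k_lg_l=g_i-1$ to $|\varphi(v)-\varphi(v')|$. Two cases are possible.

**1) $\kappa(v)\ne\kappa(v')$.** Then $|\varphi(v)-\varphi(v')|\ge n/2-o(n)-g_{J+1}>0$.

**2) $\kappa(v)=\kappa(v')$.** By Lemma 2.3, some $\mathcal P_i$ separates $v$ from $v'$. Take the largest such $i$. Then $|\varphi(v)-\varphi(v')|\ge g_i-(g_i-1)>0$. □

**Proof of Lemma 2.5.** Every hub has degree between $\sqrt n$ and $n/2+K$. A point has degree between $J$ and $J+K$, and a step has degree less than $K$.

**1) Nested neighborhoods.** Suppose that $\Gamma(x)\subsetneq\Gamma(x')$. Pass from $\Gamma(x)$ to $\Gamma(x')$ one vertex at a time. Adding a vertex $u$ to a neighborhood of size $a$ changes the expression for $\varphi$ by $d(u)-(n-2-a)$. This is negative, since $d(u)+d(x')\le n/2+J+2K$. Hence $\varphi(x')<\varphi(x)$. This distinguishes all the steps. It also distinguishes the hubs $z_{r,s}$ with a common value of $r$.

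**2) Other pairs of hubs.** A hub $h$ of degree $a$ has at most $K$ neighbors that are not points. Thus
$$\Big|\varphi(h)-\binom{n-1-a}2-Ja\Big|\le Ka .$$
For hubs $h,h'$ of degrees $a<a'$, it follows that
$$\varphi(h)-\varphi(h')\ge(a'-a)(n-1-a'-J)-2Ka'>0.4n(a'-a)-2Ka'.$$
It is therefore enough to check that $a'-a\ge5Ka'/n$ for each pair not covered by 1).

- For two hubs of level $i$, we have $a'-a\ge g_i$, $a'\le2n/k_i$ and $k_ig_i\ge k_1\ge10K$.
- For hubs of different levels, or a hub of some level and a hub $z_{r,s}$, we have $a'\ge2a$.
- For $z_{r,s}$ and $z_{r',s'}$ with $r\ne r'$, we have $a'-a\ge\lfloor\sqrt n\rfloor-K$.

The required inequality holds in each case.

**3) Vertices of different kinds.** For a point $v$ and a hub $h$ of degree $a$,
$$\varphi(v)\ge\binom{n-1-J-K}2\ge\binom{n-1-a}2+\frac{an}5>\varphi(h).$$
For a step $y$, since $J\to\infty$,
$$\varphi(y)\ge\binom{n-1-K}2>\binom{n-1-J}2+(K+1)n\ge\varphi(v).\qquad\square$$

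**Proof of Lemma 3.1.** Put $\rho=n^{0.1}$.

**1) Degrees.** List the degrees as $d_0\le\dots\le d_{n-1}$. The first $i+1$ vertices have distinct $K_3$-degrees not exceeding $\binom{d_i}2$, so $d_i\ge\sqrt{2i}$. In particular, at most $n^{0.96}$ vertices have degree below $n^{0.48}$.

The nonnegative numbers $d_i-\sqrt{2i}$ have sum $O(nD)$. Call a vertex *high* if its degree exceeds $2\sqrt n$. For such a vertex, $d_i-\sqrt{2i}\ge d_i/4$. So the high vertices have total degree $O(nD)$.

**2) Strong edges.** Call an edge $uv$ *strong* if neither end is high and $|\Gamma[u]\triangle\Gamma[v]|\le\rho$. Call it *weak* otherwise. For every vertex $u$,
$$\sum_{v\in\Gamma(u)}|\Gamma[u]\setminus\Gamma[v]|=2\delta(u).$$
By (1), the sum of $\delta(u)$ over the vertices that are not high is $O(n^{1.5}D)$. Hence there are $O(n^{1.4}D)$ weak edges.

Call a vertex *typical* if its degree lies in $[n^{0.48},2\sqrt n]$ and it meets at most $n^{0.45}$ weak edges. There are $O(n^{0.96})$ atypical vertices, and their total degree is $O(n^{1.46})$. So only $O(n^{0.99})$ vertices have more than $n^{0.47}$ atypical neighbors.

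**3) Clusters.** For typical vertices, write $u\approx v$ if $|\Gamma[u]\triangle\Gamma[v]|\le2\rho$. If $u\approx v\approx w$, then $|\Gamma[u]\cap\Gamma[w]|\ge n^{0.48}-4\rho$. Some vertex is then joined to both $u$ and $w$ by strong edges, and so $u\approx w$. Thus $\approx$ is an equivalence relation.

Take as clusters the classes that contain a vertex $x_0$ with at most $n^{0.47}$ atypical neighbors. They cover all but $O(n^{0.99})$ vertices. Let $Q$ be such a class. It contains every typical vertex joined to $x_0$ by a strong edge, so $|\Gamma[x_0]\setminus Q|\le n^{0.47}+n^{0.45}$. This gives the first and third inequalities of the lemma.

For the second, let $x\in Q$, and let $X$ be the set of vertices joined to $x$ by strong edges. Each vertex of $X$ has at most $\rho$ neighbors outside $\Gamma[x]$. Each vertex of $Q\setminus\Gamma[x]$ has at least $|X|-2\rho\ge|X|/2$ neighbors in $X$. Counting the edges between these two sets gives $|Q\setminus\Gamma[x]|\le2\rho$. □

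**Proof of Lemma 3.2.** Put $k=|Q|$, $\rho=n^{0.1}$ and $\Delta=\sum_{x\in Q}\delta(x)$. Since $d(x)\le(1+4n^{-0.01})k$ on $Q$, it suffices to show that $\Delta\ge k^2(D-O(\log D))$. We may assume that $\Delta\le k^2D$.

**1) A family of subsets of $Q$.** Let $Z$ be the set of vertices $h$ with $|Q\cap\Gamma[h]|\ge k/2$. By Lemma 3.1, $Q\subseteq Z$ and $|Z\setminus Q|\le4n^{0.47}$. For every vertex $h$ of $G$, define
$$A_h=\begin{cases}Q\setminus\Gamma[h],&h\in Z,\\ Q\cap\Gamma[h],&h\notin Z.\end{cases}$$
Then $|A_h|\le k/2$, and $|A_h|\le2\rho$ if $h\in Q$. A vertex $x\in Q$ lies in $A_h$ exactly when $h\in\Gamma[x]\triangle Z$.

At least $|A_h|(k-|A_h|-2\rho)$ edges join $A_h$ to $Q\setminus A_h$. Each of them has one end $x\in\Gamma[h]$ and one end $u\notin\Gamma[h]$, so $\{u,h\}$ is a non-adjacent pair in $\Gamma(x)$. For a given $x$, such a pair is obtained at most twice, and at most once if $h\notin Q$. Since $k-|A_h|-2\rho\ge k/3$, we get
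$$\sum_h|A_h|\le6kD,\qquad\Delta\ge\sum_{h\notin Q}|A_h|(k-|A_h|-2\rho).\tag{3}$$

Call $A_h$ *large* if $|A_h|\ge k/D$. There are at most $6D^2$ large sets. Let $\mathcal A$ consist of the sets $A_h$ with $h\notin Q$ that are not large. Let $Q'$ be the set of vertices of $Q$ lying in at most $D^2$ of the sets $A_h$. By (3), $|Q\setminus Q'|\le6k/D$.

**2) The $K_3$-degrees as weights.** Let $x\in Q'$, so that $|\Gamma[x]\triangle Z|\le D^2$. Then
$$t(x)=e(\Gamma[x])-d(x)=e(Z)-|Z|+\sum_{h\in\Gamma[x]\setminus Z}|\Gamma(h)\cap Z|-\sum_{h\in Z\setminus\Gamma[x]}|\Gamma(h)\cap Z|+O(D^4).$$
Up to an error $O(n^{0.47})$, the number $|\Gamma(h)\cap Z|$ equals $|A_h|$ for $h\notin Z$, and $k-|A_h|$ for $h\in Z$. Therefore
$$t(x)=e(Z)-|Z|-k\,|Z\setminus\Gamma[x]|+\sum_{h:\ x\in A_h}|A_h|+O(D^2n^{0.47}).$$
The vertices $h\in Q$ contribute at most $2\rho D^2$ to the last sum.

Divide $Q'$ into classes according to $|Z\setminus\Gamma[x]|$ and the collection of large sets containing $x$. There are at most $(D^2+1)2^{6D^2}$ classes. On each class, after an integer constant is subtracted, the injective function $t$ differs from $w_{\mathcal A}$ by at most $E=n^{0.475}$.

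**3) Counting.** We have $\log(k/E)\ge2^{D-8}$. Apply Lemma 1.3 in each class, with ground set $Q$ and
$$\lambda=6D,\qquad j=\lceil7D^2\rceil,\qquad b=\lfloor D-8-\log j\rfloor .$$
The number of vertices of $Q'$ lying in at most $b$ members of $\mathcal A$ is at most
$$(D^2+1)2^{6D^2}\cdot192Dkj\,2^{-j}\le k/D .$$
Hence $\|\mathcal A\|\ge(1-7/D)kb$. By (3),
$$\Delta\ge(k-k/D-2\rho)\,\|\mathcal A\|\ge k^2(D-O(\log D)).\qquad\square$$

**Proof of Lemma 3.3.** We show by induction that the following holds at the start of each round: all targets are at most $T_0$, every integer in $(T,T_0]$ is a target, and every target not exceeding $T$ is even and belongs to a private hub.

**1) Points.** The interval $(T-2N,T]$ contains $N$ odd integers, all of them free. So it contains all the targets chosen in Step 1. By the maximality of $N$,
$$\binom N2\le T-2N,\qquad T<\binom N2+3N+2 .$$
Thus $1\le r(v)\le4N$, and Lemma 1.4 applies.

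We have $\sqrt T\le N\le\sqrt{2n}$, and each round decreases $T$ by at least $N$. So $\sqrt T$ falls by at least $\frac12$ per round, and there are at most $2\sqrt n$ rounds.

**2) Private hubs.** A round creates at most $\|\mathcal A\|/N^{0.99}\le2DN^{0.01}$ private hubs. So there are at most $n^{0.51}$ of them in all.

Consider a set $A$ that receives a private hub. Since $N\ge n^{0.49}$ and $|A|\le N/2$, the interval
$$\Big[\tbinom{|A|+1}2,\ \tbinom{|A|+1}2+3n^{0.51}\Big]$$
lies below $\binom N2$. It therefore contains no target of a point, and so it contains a free even integer. The target of the hub lies in this interval, so it is below the new value of $T$, and the induction hypothesis is preserved. Since $3n^{0.51}<\binom q2$, we have $x<s\le q$, so the hub can be joined to $W$ as prescribed.

**3) The pool.** Serving a set $A$ puts a pool vertex into $\binom{|A|+1}2\le|A|^2$ new triangles. Summing over all rounds,
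$$\sum_A|A|^2=\sum_vr(v)\le6n^{3/2}.$$
So at most $6\sqrt n$ pool vertices ever lie in more than $n$ triangles. One round needs $O(\sqrt n)$ hubs, by Lemma 1.4. Hence, for a large absolute constant $C_0$, a suitable pool vertex is always available.

**4) The $K_3$-degrees.** The hubs are pairwise non-adjacent, and the hubs of one round are distinct. A point $v$ therefore lies in $\binom N2+w_{\mathcal A}(v)=\theta(v)$ triangles. There are no edges between $W$ and the cliques $V\cup\{z\}$, so a private hub also attains its target. At the end $T<\sqrt n$, and statement 1 follows.

A pool vertex lies in at most $n+\binom{N+1}2\le2n$ triangles, where $N$ refers to the last round in which it is used. An apex lies in $\binom N2+\|\mathcal A\|\le2n$ triangles. A vertex of $W$ lies in at most $\binom q2+qn^{0.51}\le n$ triangles. This proves statement 2.

Finally, $|B|\le\lceil C_0\sqrt n\rceil+2\sqrt n+3q$, which proves statement 3. □

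**Proof of Lemma 3.4.** We add up the degrees, using the fact that the numbers $N$ of all rounds have sum at most $n$.

**1) Vertices outside $B$.** A point $v$ has $N\le\sqrt{2t(v)}+1$ neighbors in its clique, and one more neighbor for each member of $\mathcal A$ containing it. A private hub $h$ serving $A$ has degree at most $|A|+1+3q\le\sqrt{2t(h)}+1+3q$. The $K_3$-degrees of these vertices are distinct and at most $n$. By Lemma 1.4, their degree sum is therefore at most
$$\sum_{i\le n}\sqrt{2i}+\sum_{\text{rounds}}\|\mathcal A\|+n+3qn^{0.51}\le\frac{2\sqrt2}3n^{3/2}+nD+O(n).$$

**2) Apexes and $W$.** An apex has degree $N+|\mathcal A|=O(N)$. The vertices of $W$ have total degree $O(q^2+qn^{0.51})$. Together they contribute $O(n)$.

**3) The pool.** Its total degree is at most twice the total size of the sets it serves. These sets are of three kinds.

- Sets of size at most $N^{0.99}$ have total size $O(N)$ in each round, by Lemma 1.4.
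- Sets of size greater than $N/2$ have total size at most $8N$ in each round, because every weight is at most $4N$.
- The remaining sets come from rounds with $N<n^{0.49}$. The points of these rounds have distinct targets not exceeding $n^{0.98}$, so these sets have total size $O(n^{0.98}D)$.

Thus the pool contributes $O(n)$, and the lemma follows. □
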